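\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\DX}{\mathrm{Del}_X}
\newcommand{\DY}{\mathrm{Del}_Y}
\newcommand{\tN}{\tau_{\mathrm{NMP}}}
\newcommand{\tD}{\tau_{\mathrm{D}}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{The Normalized Matching Property: Hitting Time in Random Graphs and Optimal Bounds in Pseudorandom Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph with classes $X,Y$ of sizes $k\le n$ has the Normalized Matching Property (NMP) if $|N(S)|/n\ge |S|/k$ for all $S\subseteq X$. Balachandran and Kush studied NMP in random and pseudorandom graphs and left three questions open. We answer all three.
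\begin{enumerate}
\item For all $1\le k\le n$, with probability $1-O(\log^8 n/n)$, the random bipartite graph process acquires NMP at the moment when all degrees in $X$ are at least $n/k$ and all degrees in $Y$ are positive. We deduce the asymptotic probability that $\bG(k,n,p)$ has NMP, uniformly in $k$ and $p$. The proposed threshold $(\log n+\omega(1))/k$ is sufficient except when $n/k$ is slightly larger than $1$, where up to $(\log\log n)/k$ must be added.
\item A Thomason pseudorandom graph with parameters $(p,\ep)$ and $pk$ large acquires NMP after the deletion of $O_\delta(1/p)$ vertices of $X$ and at most $(\frac{\ep}{1+\ep}+\delta)n$ vertices of $Y$, for any $\delta>0$. If all degrees in $Y$ are at least $(\frac{2\ep}{1+\ep}+\delta)pk$, no deletion is needed. The order $1/p$ and both constants are best possible.
\end{enumerate}
\end{abstract}

\section{Introduction}
We start with two problems.
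\begin{enumerate}
\item The cells of a $k\times n$ table are unlocked one at a time, in random order. When does it first become possible to write non-negative integers in the unlocked cells so that all rows have the same positive sum, and so do all columns?
\item We are given $k$ subsets of an $n$-element set, each of density at least $p$, no two of which overlap much more than random sets of density $p$ would. We wish to divide each point, fractionally, among the sets containing it, so that all sets receive equal shares. How many sets and points might we have to discard first?
\end{enumerate}

Let $G(X,Y)$ be a bipartite graph with classes $X$ and $Y$. Following Graham and Harper \cite{GH}, we say that $G$ has the \emph{Normalized Matching Property} (NMP) if
\[
\frac{|N(S)|}{|Y|}\ge\frac{|S|}{|X|}\qquad\text{for all }S\subseteq X.
\]
For $|X|=|Y|$ this is Hall's condition. By a theorem of Kleitman \cite{Kl}, NMP holds exactly when the edges can be given non-negative integer weights, not all zero, whose sums at the vertices are constant on $X$ and constant on $Y$. So both problems ask about NMP, the first in a random graph and the second in a pseudorandom one. Throughout, $|X|=k\le n=|Y|$ and $r=n/k$. Logarithms are natural, and \emph{whp} means with probability tending to $1$ as $n\to\infty$.

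Let $\bG(k,n,p)$ be the random graph containing each pair in $X\times Y$ independently with probability $p$. For $k=n$ the first problem is well understood. Erd\H{o}s and R\'enyi \cite{ER} found the limiting probability of a perfect matching, and it is classical that in the corresponding process a perfect matching appears \emph{whp} when the last isolated vertex disappears (see \cite[Chapter 7]{Bol}, and \cite{GLS} for an extension to dense regular host graphs). For unequal classes, the best result we know of is due to Balachandran and Kush \cite[Theorem 1.2]{BK}: if $k\le n\le e^{o(k)}$ and $\ep>0$ is fixed, then \emph{whp} $\bG(k,n,p)$ has NMP for $p\ge(1+\ep)\frac{\log n}{k}$ and lacks it for $p\le(1-\ep)\frac{\log n}{k}$. They asked whether there is a threshold of the finer form $(\log n+\omega(n))/k$, with $\omega\to\infty$ arbitrarily slowly.

Applied to single vertices, NMP forces the degree condition
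\begin{equation}\label{D}
d(x)\ge\lceil n/k\rceil\ \text{ for all }x\in X,\qquad d(y)\ge1\ \text{ for all }y\in Y.\tag{D}
\end{equation}
Add the $kn$ possible edges one by one in uniformly random order, and let $\tN$ and $\tD$ be the first moments at which NMP and \eqref{D} hold. Our first main result says that these moments almost always coincide, whatever the relation between $k$ and $n$.

\begin{theorem}\label{thm:hit}
For all $n\ge 2$ and $1\le k\le n$ we have $\bP[\tN\ne\tD]=O(\log^8n/n)$, with an absolute implied constant.
\end{theorem}

This determines the probability of NMP throughout the range of parameters. Put
\[
\theta=\theta(k,n)=\begin{cases}2&\text{if }k=n,\\ 1+n^{1-n/k}\log n&\text{if }k<n.\end{cases}
\]

\begin{theorem}\label{thm:window}
As $n\to\infty$, uniformly in $1\le k\le n$ and $0\le p\le1$,
\[
\bP[\bG(k,n,p)\text{ has NMP}]=\exp\bigl(-\theta n(1-p)^k\bigr)+o(1).
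\]
\end{theorem}

For example, if $k/\log^2n\to\infty$ and $p=(\log n+\log\theta+c)/k$ with $c$ fixed, the probability tends to $e^{-e^{-c}}$. Theorem \ref{thm:window} contains the threshold theorem of \cite{BK} and settles the question above. The value $p=(\log n+\omega(n))/k$ gives NMP \emph{whp} for every $\omega\to\infty$ if and only if $\theta$ stays bounded, that is,
\[
k=n\qquad\text{or}\qquad \frac nk\ge1+\frac{\log\log n-O(1)}{\log n}.
\]
In the remaining range the answer is negative, because the vertices of $X$ need two neighbors each. For $n=k+1$ the threshold is $(\log n+\log\log n)/k$.

We turn to the second problem. The relevant notion goes back to Thomason \cite{Th}; we use it in the form given in \cite{BK}.

\begin{definition}
Let $0<p<1$ and $0\le\ep<1$. The graph $G(X,Y)$ is \emph{Thomason pseudorandom with parameters $(p,\ep)$} if all degrees in $X$ are at least $pn$ and no two vertices of $X$ have more than $(1+\ep)p^2n$ common neighbors.
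\end{definition}

Such a graph can have isolated vertices in $Y$, so it need not have NMP. Call $(\DX,\DY)$, with $\DX\subsetneq X$ and $\DY\subsetneq Y$, a \emph{deletion pair} if the subgraph induced on $X\setminus\DX$ and $Y\setminus\DY$ has NMP. Balachandran and Kush \cite[Theorem 1.4]{BK} proved that, for $pk$ large, there is a deletion pair with $|\DX|\le f(\ep)k$ and $|\DY|\le g(\ep)n$, where
\[
\begin{array}{ll}
f(\ep)=O(\ep),\quad g(\ep)=O(\sqrt\ep)&\text{if }n>k/\sqrt\ep,\\[2pt]
f(\ep)=g(\ep)=O(\ep^{1/4}\log(1/\ep))&\text{otherwise.}
\end{array}
\]
Their proof covers the remaining vertices by disjoint copies of a \emph{Euclidean tree} $T_{\ell,L}$ (see Section \ref{sec:prelim}). They asked whether $f=g=O(\ep)$ is always achievable. Our second main result finds the optimal $f$ and $g$. From now on we write
\[
\beta=\frac{\ep}{1+\ep},\qquad \eta=\ep+\frac1{pk}.
\]

\begin{theorem}\label{thm:pseudo}
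Let $G(X,Y)$ be Thomason pseudorandom with parameters $(p,\ep)$.
\begin{enumerate}
\item[(a)] If $0<\delta<1$ and $pk\ge180/\delta^3$, there is a deletion pair with
\[
|\DX|\le\frac{60}{\delta^2p},\qquad|\DY|\le(\beta+\delta)n,
\]
such that the remaining graph is spanned by disjoint copies of one Euclidean tree $T_{\ell,L}$ with $\ell\le4/\delta$.
\item[(b)] If $\eta\le1/20$, there is a deletion pair with
\[
|\DX|\le(1+O(\eta))\frac{\eta}{p},\qquad|\DY|\le\Bigl(\beta+\frac2{pk}\Bigr)n,
\]
where the implied constant is absolute.
\end{enumerate}
\end{theorem}

Thus, when $pk\to\infty$, we may take $f(\ep)$ arbitrarily small and $g(\ep)$ arbitrarily close to $\ep/(1+\ep)$, for all ratios $n/k$. The Appendix shows that $|\DY|$ may have to be $(\beta-o(1))n$, and that $|\DX|$ may have to be $(\beta-o(1))/p$ unless half of $Y$ is deleted. So for small $\ep$, part (b) is sharp to first order in both classes at once.

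The third question in \cite{BK} is whether a more symmetric definition of pseudorandomness leads to a stronger conclusion. It does, and a mild lower bound on the degrees in $Y$ is enough.

\begin{theorem}\label{thm:mindeg}
Let $G(X,Y)$ be Thomason pseudorandom with parameters $(p,\ep)$, let $0<\delta\le1-\ep$, and let $pk\ge8/\delta^3$. If every vertex of $Y$ has degree at least $(2\beta+\delta)pk$, then $G$ has NMP.
\end{theorem}

The constant $2\beta$ cannot be lowered (see the Appendix). Taking $\delta=(1-\ep)/2$ shows that $G$ has NMP as soon as all degrees in $Y$ are at least $pk$ and $pk\ge64/(1-\ep)^3$. No condition on codegrees in $Y$ is required.

Section \ref{sec:prelim} collects our tools. Section \ref{sec:random} proves Theorems \ref{thm:hit} and \ref{thm:window}, and Section \ref{sec:pseudo} proves Theorems \ref{thm:pseudo} and \ref{thm:mindeg}. Section \ref{sec:conc} lists what remains open, and the Appendix contains the extremal examples.

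\section{Preliminaries}\label{sec:prelim}
We write $G(A,B)$ for the subgraph induced on $A\subseteq X$ and $B\subseteq Y$, $e(A,B)$ for its number of edges, and $d_A(y)=|N(y)\cap A|$. If $\{P,Q\}=\{X,Y\}$, a set $S\subseteq P$ is a \emph{witness} if $|N(S)|/|Q|<|S|/|P|$. Condition \eqref{D} says precisely that no single vertex is a witness. The next lemma does not need $|X|\le|Y|$. Its first assertion is in \cite[Lemma 2.1]{BK}.

\begin{lemma}\label{lem:witness}
If $S\subseteq P$ is a witness, so is $Q\setminus N(S)$; hence NMP holds if and only if neither class contains a witness. If NMP fails, then one of the classes, say $P$, contains a witness $S$ such that $|N(S)|<|Q|/2$ and $S\cup N(S)$ induces a connected graph.
\end{lemma}
\begin{proof}
The set $S'=Q\setminus N(S)$ has no neighbor in $S$, so
\[
\frac{|N(S')|}{|P|}\le1-\frac{|S|}{|P|}<1-\frac{|N(S)|}{|Q|}=\frac{|S'|}{|Q|}.
\]
Thus $S'$ is a witness, and if $|N(S)|\ge|Q|/2$ then $|N(S')|<|P|/2$. So when NMP fails, some witness has a neighborhood that is less than half of the opposite class. Let $S$ be a minimal such witness. The components of the graph induced on $S\cup N(S)$ split $S$ into sets with disjoint neighborhoods, and one of these sets must be a witness. By minimality there is only one component.
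\end{proof}

Now let $G$ be Thomason pseudorandom with parameters $(p,\ep)$. Counting paths of length two gives, for every $A\subseteq X$,
\begin{equation}\label{eq:paths}
\sum_{y\in Y}d_A(y)(d_A(y)-1)\le(1+\ep)p^2|A|^2n.
\end{equation}
The case $\xi=0$ of the following lemma is essentially Corr\'adi's lemma \cite{Co}, and the proof is the same.

\begin{lemma}\label{lem:CS}
Let $\emptyset\ne A\subseteq X$, $W\subseteq Y$ and $0\le\xi<1$. If $e(A,Y\setminus W)\le\xi p|A|n$, then
\[
\frac{|W|}{n}\ge\frac{(1-\xi)^2}{1+\ep+1/(p|A|)}.
\]
\end{lemma}
\begin{proof}
Let $E=e(A,W)\ge(1-\xi)p|A|n$. By Cauchy--Schwarz and \eqref{eq:paths},
$E^2/|W|\le E+(1+\ep)p^2|A|^2n$. Dividing by $E^2$ gives
\[
\frac1{|W|}\le\frac1{(1-\xi)p|A|n}+\frac{1+\ep}{(1-\xi)^2n}\le\frac{1+\ep+1/(p|A|)}{(1-\xi)^2n}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:exp}
Let $A\subseteq X$ and $B\subseteq Y$.
\begin{enumerate}
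\item[(i)] If $|N(A)|\le\nu n$ and $(1+\ep)\nu<1$, then $p|A|\le\nu/(1-(1+\ep)\nu)$.
\item[(ii)] If $|N(B)|\le(1-\sigma)k$ with $0<\sigma\le1$, then $|B|/n\le\beta+1/(\sigma pk)\le\eta/\sigma$.
\item[(iii)] If $A\ne\emptyset$ and $|N(A)|/n\le|A|/k$, then $|N(A)|/n\ge(1-\frac1{pk})/(1+\ep)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $A\ne\emptyset$, Lemma \ref{lem:CS} with $W=N(A)$ and $\xi=0$ gives
\begin{equation}\label{eq:corradi}
\frac n{|N(A)|}\le1+\ep+\frac1{p|A|}.
\end{equation}
Part (i) is a rearrangement. For (ii), apply \eqref{eq:corradi} to $X\setminus N(B)$. With $h=1/(\sigma pk)$ it yields $|B|/n\le(\ep+h)/(1+\ep+h)\le\beta+h$. For (iii), put $\nu=|N(A)|/n$. Then $|A|\ge\nu k$, so \eqref{eq:corradi} gives $1\le(1+\ep)\nu+1/(pk)$.
\end{proof}

By an \emph{$(\ell,L)$-tree} we mean a tree whose color classes consist of $\ell\ge1$ left vertices and $L\ge1$ right vertices. A copy of it in $G$ must have its left vertices in $X$. For coprime $\ell$ and $L$, the \emph{Euclidean tree} $T_{\ell,L}$ of \cite{BK} is the following $(\ell,L)$-tree. It is a star if $\ell=1$ or $L=1$. If $1<\ell<L$, it is obtained from $T_{\ell,L-\ell}$ by attaching a new leaf to every left vertex. The case $1<L<\ell$ is symmetric.

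\begin{fact}[{\cite[Lemma 2.2]{BK}}]\label{fact:euclid}
A vertex-disjoint union of copies of $T_{\ell,L}$ has NMP.
\end{fact}

We shall also use the fact that $K_{i,j}$ has $i^{j-1}j^{i-1}$ spanning trees \cite{Sc}.

\section{Hitting Time for NMP in Random Bipartite Graphs}\label{sec:random}
We run the process in continuous time. Each pair in $X\times Y$ receives an independent exponential arrival time of mean $1$, and $G_t$ consists of the pairs that have arrived by time $t$. The order of arrival is uniformly random, and $G_t$ is distributed as $\bG(k,n,1-e^{-t})$. We measure $\tN$ and $\tD$ on this clock, and we assume that $n$ is large.

The plan is as follows. We first confine $\tD$ to an interval $(t_0,t_1]$. We then show that, throughout this interval, there is unlikely to be a witness as in Lemma \ref{lem:witness} with more than one vertex. Counting minimal obstructions is the method of Erd\H{o}s and R\'enyi, and is also used in \cite{BK}. Here we charge each obstruction for a full spanning tree, as in the standard proof of the connectivity threshold. This cancels the binomial coefficients up to logarithmic factors per vertex, and lets one estimate cover both classes and all ratios $n/k$.

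\begin{lemma}\label{lem:tail}
Let $\Lambda=kt\ge1$. The probability that some $x\in X$ has degree less than $r$ in $G_t$ is at most $k\bigl(e\Lambda e^{-\Lambda(1-1/k)}\bigr)^r$.
\end{lemma}
\begin{proof}
We have $1-e^{-t}\le t$, $nt=r\Lambda$ and $t(n-r)=r\Lambda(1-1/k)$. So for each $x$,
\[
\bP[d(x)<r]\le\sum_{0\le i<r}\frac{(r\Lambda)^i}{i!}e^{-t(n-r)}\le\Lambda^re^re^{-r\Lambda(1-1/k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
If $k=1$, both properties first hold when the last edge arrives. So let $k\ge2$, and set
\[
\Lambda_0=\log n-2\log\log n,\qquad\Lambda_1=5\log n,\qquad t_0=\Lambda_0/k,\qquad t_1=\Lambda_1/k.
\]
Each vertex of $Y$ is isolated in $G_t$ with probability $e^{-kt}$, independently of the others. Hence $\bP[\tD\le t_0]\le(1-\log^2n/n)^n\le e^{-\log^2n}$. By Lemma \ref{lem:tail}, $\bP[\tD>t_1]\le n^{-4}+k\cdot5e\,n^{-5/2}\log n$. Therefore $t_0<\tD\le t_1$ with probability $1-O(1/n)$.

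A \emph{candidate} is a pair $(S,R)$ with $S\subseteq P$ and $\emptyset\ne R\subseteq Q$, where $\{P,Q\}=\{X,Y\}$, such that
\[
|S|\ge2\qquad\text{and}\qquad\frac{|R|}{|Q|}<\min\Bigl\{\frac{|S|}{|P|},\frac12\Bigr\}.
\]
It is \emph{active} if $S\cup R$ induces a connected subgraph of $G_{t_1}$ and $G_{t_0}$ has no edge between $S$ and $Q\setminus R$.

Suppose that $t_0<\tD\le t_1$ and $\tN\ne\tD$. Since NMP implies \eqref{D}, the graph $G_{\tD}$ lacks NMP. Let $S$ be the witness in this graph given by Lemma \ref{lem:witness}. By \eqref{D}, $|S|\ge2$ and $N(S)\ne\emptyset$. As $G_{t_0}\subseteq G_{\tD}\subseteq G_{t_1}$, the pair $(S,N(S))$ is an active candidate. So it suffices to bound the expected number of active candidates.

Consider a candidate with $i$ vertices in $X$ and $j$ vertices in $Y$, and put $\mu=n|S|/|P|$. If $P=X$ then $j<ri=\mu$, and if $P=Y$ then $ri<j=\mu$. Thus $(i,j)$ determines $P$, and
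\[
\mu=\max\{ri,j\}\ge\max\{i,j,2\}.
\]
Since $|S||Q|=\mu k$, the number of pairs between $S$ and $Q\setminus R$ is
\[
\mu k\Bigl(1-\frac{|R|}{|Q|}\Bigr)\ge\mu k\,\kappa,\qquad\text{where }\kappa=\max\Bigl\{1-\frac\mu n,\frac12\Bigr\}.
\]
These pairs are disjoint from the pairs between $S$ and $R$. A fixed spanning tree on $S\cup R$ lies in $G_{t_1}$ with probability at most $t_1^{i+j-1}$. So the expected number $E_{ij}$ of active candidates of type $(i,j)$ satisfies
\begin{align*}
E_{ij}&\le\binom ki\binom nj\,i^{j-1}j^{i-1}\,t_1^{i+j-1}\,e^{-\Lambda_0\mu\kappa}\\
&\le\frac1{t_1}\,\Lambda_1^{i+j}\,\frac{j^i}{i!}\,\frac{(ri)^j}{j!}\,e^{-\Lambda_0\mu\kappa}\\
&\le n\,(e\Lambda_1)^{2\mu}e^{-\Lambda_0\mu\kappa}\ \le\ n\,(200\log^2n)^\mu e^{-\Lambda_0\mu\kappa}.
\end{align*}
Here we used $kt_1=\Lambda_1$ and $nt_1=r\Lambda_1$, and then $j^i/i!\le e^j\le e^\mu$ and $(ri)^j/j!\le e^{ri}\le e^\mu$.

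\paragraph{Small case: $2\le\mu\le5$.} There are at most $25$ such types. Using $\kappa\ge1-5/n$,
\[
E_{ij}\le2n\Bigl(\frac{200\log^4n}{n}\Bigr)^\mu=O\Bigl(\frac{\log^8n}{n}\Bigr).
\]

\paragraph{Large case: $\mu>5$.} At most $(h+1)^2$ types have $h<\mu\le h+1$. Using $\kappa\ge1/2$, the total contribution is at most
\[
n\sum_{h\ge5}(h+1)^2\Bigl(\frac{200\log^3n}{\sqrt n}\Bigr)^h=O\Bigl(\frac{\log^{15}n}{n^{3/2}}\Bigr).
\]
Adding the two cases proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
By Theorem \ref{thm:hit}, we may replace NMP by \eqref{D}. Both the probability of \eqref{D} and $\exp(-\theta n(1-p)^k)$ are non-decreasing in $p$. It is therefore enough to fix $z>0$, take an arbitrary sequence $k=k(n)$, define $p$ by $\theta n(1-p)^k=z$, and show that \eqref{D} holds with probability $e^{-z}+o(1)$.

Write $p=1-e^{-t}$ and $\Lambda=kt=\log(\theta n/z)$. Since $1\le\theta\le2+\log n$, we have $\Lambda\sim\log n$ and $e^{-\Lambda}=O(1/n)$. Let $Z_X$ and $Z_Y$ count the vertices of $X$ and of $Y$ that violate \eqref{D}. Then $Z_Y$ is binomial with $n$ trials and mean $z/\theta$. By passing to subsequences, we may assume that one of the following cases holds for all $n$.

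\paragraph{Case 1: $r\ge3/2$.} Here $\theta\to1$, so $\bP[Z_Y=0]\to e^{-z}$. If $k=1$, then \eqref{D} is the event $Z_Y=0$. If $k\ge2$, Lemma \ref{lem:tail} shows that $Z_X=0$ \emph{whp}. Indeed, for $r\ge3$ its bound is at most $n\cdot O(\log n/\sqrt n)^3$. For $3/2\le r<3$ we have $\Lambda/k\to0$, and the bound is at most $n\cdot O(\log n/n)^{3/2}$.

\paragraph{Case 2: $r<3/2$.} Now $p\to0$ and $kp\sim\log n$. We claim that
\begin{equation}\label{eq:mean}
\bE Z_X=z(1-1/\theta)+o(1).
\end{equation}
If $k=n$, then $\bE Z_X=\bE Z_Y=z/2$, as required. If $k<n$, then $\lceil r\rceil=2$, and
\[
\bE Z_X\sim knp(1-p)^n\sim n\log n\Bigl(\frac z{\theta n}\Bigr)^r=(\theta-1)\Bigl(\frac z\theta\Bigr)^r.
\]
When $r-1\le1/\sqrt{\log n}$, we have $(z/\theta)^{r-1}\to1$, which gives \eqref{eq:mean}. Otherwise $\theta\to1$ and both sides of \eqref{eq:mean} tend to $0$.

Fix integers $i,j\ge0$. Given that $j$ specified vertices of $Y$ are isolated, the degrees in $X$ are independent $\Bin(n-j,p)$ variables. Writing $(a)_i$ for the falling factorial, and using $p\to0$ and $\lceil r\rceil\le2$, we obtain
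\begin{align*}
\bE[(Z_X)_i(Z_Y)_j]&=(k)_i(n)_j(1-p)^{jk}\,\bP[\Bin(n-j,p)<r]^i\\
&=(1+o(1))(\bE Z_X)^i(\bE Z_Y)^j.
\end{align*}
By \eqref{eq:mean}, the $h$th factorial moment of $Z_X+Z_Y$ tends to $z^h$ for every $h$. So $Z_X+Z_Y$ converges to a Poisson variable of mean $z$ (see \cite[Chapter 6]{JLR}), and it vanishes with probability $e^{-z}+o(1)$.
\end{proof}

\section{Optimal Bounds for NMP in Pseudorandom Graphs}\label{sec:pseudo}
In this section $G(X,Y)$ is Thomason pseudorandom with parameters $(p,\ep)$. The bound $f=g=O(\ep)$ asked for in \cite{BK} already has a very short proof, which needs no assumption on $p$.

\begin{lemma}\label{lem:quick}
There is a deletion pair with $|\DX|\le\eta k$ and $|\DY|\le\eta n$.
\end{lemma}
\begin{proof}
Choose a non-empty $A\subseteq X$ minimizing $|N(A)|/|A|$. Then $G(A,N(A))$ has NMP, and comparing $A$ with $X$ gives $|N(A)|/n\le|A|/k$. By Corollary \ref{cor:exp}(iii), both fractions are at least $(1-\frac1{pk})/(1+\ep)\ge1-\eta$.
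\end{proof}

Theorem \ref{thm:pseudo} requires us to keep much more of $X$. For part (a) we pack trees greedily. A maximal packing of stars is the key step of \cite[Lemma 4.1]{BK}, where Euclidean trees are then assembled from stars in several rounds. We pack whole trees in one round, and we choose their shape so that $X$ runs out while a little more than $\beta n$ vertices of $Y$ are still free. For part (b) we remove witnesses one at a time, in the manner of the usual cleaning argument for finding expanders (see \cite{Kr}).

\begin{lemma}\label{lem:pack}
Let $0<\delta<1$, and let $F$ be any $(\ell,L)$-tree with $L/\ell\le(1-\delta)r/(1+\ep)$. Every maximal family of vertex-disjoint copies of $F$ in $G$ covers all but at most $5\ell/(\delta p)$ vertices of $X$.
\end{lemma}
\begin{proof}
Let $A\subseteq X$ and $B\subseteq Y$ be the uncovered sets, let $a=|A|$, and let $W=Y\setminus B$. Then
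\begin{equation}\label{eq:W}
|W|\le\frac L\ell\,k\le\frac{1-\delta}{1+\ep}\,n.
\end{equation}
In $G(A,B)$, repeatedly delete a vertex of $A$ whose current degree is less than $L$, or a vertex of $B$ whose current degree is less than $\ell$. If any vertices survived, we could embed $F$ among them greedily, one leaf at a time, contrary to maximality. So all vertices are deleted, and since $Lk\le\ell n$,
\[
e(A,B)\le La+\ell|B|\le2\ell n.
\]
Suppose that $a>5\ell/(\delta p)$. Then $\xi=2\ell/(pa)<2\delta/5$ and $1/(pa)<\delta/5$. Lemma \ref{lem:CS} gives
\[
\frac{|W|}n\ge\frac{(1-\xi)^2}{(1+\ep)(1+1/(pa))}>\frac{(1-4\delta/5)(1-\delta/5)}{1+\ep}>\frac{1-\delta}{1+\ep},
\]
contradicting \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pseudo}(a)]
Put $\delta'=\delta/3$ and $\rho=(1-\delta')r/(1+\ep)$, so that $\rho\ge1/3$. Let $\ell_0=\lceil1/\delta'\rceil$, so that $3\le\ell_0\le4/\delta$. Write the positive fraction $\lfloor\rho\ell_0\rfloor/\ell_0$ in lowest terms as $L/\ell$. Then $\ell\le4/\delta$ and $\rho-\delta'\le L/\ell\le\rho$.

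Take a maximal family of disjoint copies of $T_{\ell,L}$, and let $\DX$ and $\DY$ be the uncovered sets. By Lemma \ref{lem:pack}, applied with $\delta'$, and the assumption on $pk$,
\[
|\DX|\le\frac{5\ell}{\delta'p}\le\frac{60}{\delta^2p}\le\delta'k.
\]
The number of covered vertices of $Y$ is therefore at least
\[
(1-\delta')k(\rho-\delta')\ge\frac{(1-\delta')^2n}{1+\ep}-\delta'k\ge(1-\beta-\delta)n.
\]
By Fact \ref{fact:euclid}, the graph induced on the covered vertices has NMP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pseudo}(b)]
We shall use $1/p\le\eta k$ and $1+\ep\le1.05$. Call a pair $(S,T)$, with $S\subseteq X$ and $T\subseteq Y$, \emph{admissible} if
\[
|S|\le\frac1p,\qquad|T|\le2\eta n,\qquad|N(S)\setminus T|\le2r|S|,\qquad|N(T)\setminus S|\le\frac{2|T|}r.
\]
The pair $(\emptyset,\emptyset)$ is admissible. Choose an admissible pair with $|S|+|T|$ as large as possible, and let $X'=X\setminus S$ and $Y'=Y\setminus T$. Since $|S|\le k/20$ and $|T|\le n/10$, the ratio $|Y'|/|X'|$ lies between $r/2$ and $2r$.

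We claim that $G(X',Y')$ has NMP. If not, Lemma \ref{lem:witness} applied to this graph produces a non-empty set as in one of the following cases.

\paragraph{Case $X$:} \emph{$A\subseteq X'$ and $|N(A)\setminus T|<\min\{2r|A|,\,n/2\}$.}
Then $|N(A)|\le0.6n$, so $|A|\le2/p$ by Corollary \ref{cor:exp}(i). The set $S^*=S\cup A$ satisfies $|S^*|\le3/p\le3\eta k$ and $|N(S^*)\setminus T|\le2r|S^*|$. Hence $|N(S^*)|\le2\eta n+6\eta n\le0.4n$. A second application of Corollary \ref{cor:exp}(i) gives $|S^*|\le1/p$. So $(S^*,T)$ is admissible, a contradiction.

\paragraph{Case $Y$:} \emph{$B\subseteq Y'$ and $|N(B)\setminus S|<\min\{2|B|/r,\,k/2\}$.}
Then $|N(B)|\le0.55k$, so $|B|\le2.5\eta n$ by Corollary \ref{cor:exp}(ii). The set $T^*=T\cup B$ satisfies $|T^*|\le4.5\eta n$ and $|N(T^*)\setminus S|\le2|T^*|/r$. Hence $|N(T^*)|\le\eta k+9\eta k\le k/2$. A second application of Corollary \ref{cor:exp}(ii) gives $|T^*|\le2\eta n$. So $(S,T^*)$ is admissible, again a contradiction.

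\medskip
Thus $(S,T)$ is a deletion pair, and it remains to sharpen the bounds on its size. Admissibility gives $|N(T)|\le5\eta k\le k/4$. By Corollary \ref{cor:exp}(ii),
\[
\frac{|T|}n\le\beta+\frac2{pk}\qquad\text{and}\qquad\frac{|T|}n\le\frac\eta{1-5\eta}.
\]
Put $s=p|S|\le1$. Since $r|S|=sn/(pk)\le\eta sn$, we have
\begin{equation}\label{eq:NS}
\frac{|N(S)|}n\le\frac{|T|+2r|S|}n\le\frac\eta{1-5\eta}+2\eta s.
\end{equation}
The right side is at most $4\eta$, so $s=O(\eta)$ by Corollary \ref{cor:exp}(i). Now \eqref{eq:NS} gives $|N(S)|/n\le\eta+O(\eta^2)$, and the same corollary yields $s\le\eta+O(\eta^2)$.
\end{proof}

For Theorem \ref{thm:mindeg} we use a variance estimate, as in \cite{Th}. To reach the sharp constant, we center the degrees not at their mean but at the value that most of them take in the extremal example.

\begin{proof}[Proof of Theorem \ref{thm:mindeg}]
Put $\gamma=2\beta+\delta$, and suppose that $A\subseteq X$ is a witness. Let
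\[
B=Y\setminus N(A),\qquad U=N(B),\qquad b=|B|/n,\qquad u=|U|.
\]
By Lemma \ref{lem:witness}, $B$ is a witness, so $u<bk$. By Corollary \ref{cor:exp}(iii),
\[
b\le\beta+\frac1{pk}\le\frac\gamma2.
\]
Every $y\in B$ has $d_U(y)=d(y)\ge\gamma pk\ge2$. So \eqref{eq:paths} gives $bn(\gamma pk)^2/2\le2p^2u^2n$, and hence $b\gamma^2k^2\le4u^2<4ubk$. It follows that
\begin{equation}\label{eq:pu}
pu>\frac{\gamma^2pk}4\ge\frac2\delta.
\end{equation}

Let $c=(1-\ep)pu$. By \eqref{eq:pu} and $\delta\le1-\ep$, we have $2c-1>0$. Using \eqref{eq:paths} and $e(U,Y)\ge pun$,
\begin{align}
\sum_{y\in Y}(d_U(y)-c)^2&=\sum_{y\in Y}d_U(y)(d_U(y)-1)-(2c-1)e(U,Y)+c^2n\notag\\
&\le p^2u^2n\Bigl(\ep+\ep^2+\frac1{pu}\Bigr).\label{eq:var}
\end{align}
On the other hand, $k>u/b$ and $\gamma/(2b)\ge1$, so each $y\in B$ satisfies
\[
d_U(y)-c\ge pu\Bigl(\frac\gamma b-(1-\ep)\Bigr)\ge pu\cdot\frac\gamma{2b}(1+\ep).
\]
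The vertices of $B$ therefore contribute at least
\[
bn\cdot p^2u^2\frac{\gamma^2}{4b^2}(1+\ep)^2\ge p^2u^2n\,\frac\gamma2(1+\ep)^2\ge p^2u^2n\Bigl(\ep+\ep^2+\frac\delta2\Bigr)
\]
to the sum in \eqref{eq:var}. Thus $pu\le2/\delta$, which contradicts \eqref{eq:pu}.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}
\begin{itemize}
\item Lemma \ref{lem:pack} applies to every tree, and its condition on $L/\ell$ is asymptotically sharp. If nearly $\beta n$ vertices of $Y$ are isolated, then trees with $L/\ell\ge(1+\delta)r/(1+\ep)$ cannot cover almost all of $X$.
\item We have found the optimal proportions of $X$ and $Y$ to delete for every $\ep<1$, but the sharper error terms of Theorem \ref{thm:pseudo}(b) are proved only for $\eta\le1/20$. Is there, for every $\ep<1$ and large $pk$, a deletion pair with $|\DX|=O_\ep(1/p)$ and $|\DY|\le(\beta+O_\ep(1/(pk)))n$? We also do not know the best constant in front of $1/p$ for fixed $\ep$, beyond its value $\ep+O(\ep^2)$ for small $\ep$.
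\item In the first problem of the Introduction one could prescribe unequal row sums and column sums. For which prescriptions is the last obstruction \emph{whp} a single row or column?
\end{itemize}

\section*{Appendix: Sharpness of the pseudorandom bounds}

\paragraph*{Lemma.}
{\it
Fix $0<\ep<1$ and $0<\beta'<\beta$. Let $k\le n=O(k)$, and let $p\to0$ with $p^2k/\log k\to\infty$. For large $k$, each of the following properties is possessed by some Thomason pseudorandom graph with parameters $(p,\ep)$.
\begin{enumerate}
\item[(i)] Every deletion pair has $|\DY|\ge\beta'n$.
\item[(ii)] (For $n=2k$.) Every deletion pair has $|\DX|\ge\beta'/p$ or $|\DY|\ge n/2$.
\item[(iii)] All degrees in $Y$ are at least $2\beta'pk$, but NMP fails.
\end{enumerate}
}

\begin{proof}
Fix $b$ with $\beta'<b<\beta$. Since $1/(1-\beta)=1+\ep$, we can fix $\xi>0$ with $(1+\xi)^2/(1-b)<1+\ep$. Put $q=(1+\xi)p$, and split $Y=W\sqcup B$ with $|B|=\lceil bn\rceil$. In the random graphs below, edges are independent, and every non-zero expected degree or codegree is of larger order than $\log k$. By the Chernoff bound \cite[Chapter 2]{JLR} and a union bound, \emph{whp} all of these quantities are within a factor $1+o(1)$ of their means. So pseudorandomness follows if the mean degrees in $X$ are $(1+o(1))qn$ and the mean codegrees in $X$ are at most $(1+o(1))q^2n/(1-b)$.

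(i) Join each pair in $X\times W$ with probability $q/(1-b)$. The means are as required. The vertices of $B$ are isolated and must all be deleted.

(ii) In the graph from (i), choose $s=\lceil\beta'/p\rceil=o(k)$ vertices of $X$, and replace their neighborhoods by disjoint subsets of $B$ of size $\lceil pn\rceil$. There is room because $s\lceil pn\rceil=(1+o(1))\beta'n$, and the graph remains pseudorandom. Suppose that $G(X',Y')$ has NMP and $|X\setminus X'|<s$.

Each component of $G(X',Y')$ contains at least as large a share of $Y'$ as of $X'$. Both families of shares sum to $1$, so in every component the ratio of the two classes is $h=|Y'|/|X'|$. At least one chosen vertex survives, and its component is a star, so $h$ is an integer. Moreover, $Y'\cap B$ consists of the leaves of at most $s$ such stars. Hence $h(k-s)\le|Y'|\le|W|+hs$, which gives $h\le2(1-b)k/(k-2s)<2$. So $|Y'|\le k=n/2$.

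(iii) Choose $U\subseteq X$ with $|U|=\lceil bk\rceil-1$, and use the following edge probabilities.
\[
\begin{array}{c|cc}
&W&B\\\hline
X\setminus U&q/(1-b)&0\\
U&q(1-2b)/(1-b)&2q
\end{array}
\]
All mean degrees in $X$ are $(1+o(1))qn$. Two vertices of $U$ have mean codegree
\[
(1+o(1))q^2n\Bigl(\frac{(1-2b)^2}{1-b}+4b\Bigr)=(1+o(1))\frac{q^2n}{1-b},
\]
and the other mean codegrees are asymptotically no larger. The mean degrees are $(2b+o(1))qk$ in $B$ and at least $(1-o(1))qk$ in $W$. As $\beta'<b<1/2$, all degrees in $Y$ exceed $2\beta'pk$ \emph{whp}. Finally, $N(B)\subseteq U$ and $|U|/k<b\le|B|/n$, so $B$ is a witness.
\end{proof}

The error term of order $n/(pk)$ in Theorem \ref{thm:pseudo}(b) is also necessary. Fix $h\ge2$. Let $Y$ consist of the $h$-subsets of $X$, each joined to its elements, together with enough isolated vertices to make $n=\lfloor(1+\ep)\binom{k-1}{h-1}\frac{k-1}{h-1}\rfloor$. With $p=\binom{k-1}{h-1}/n$, all degrees in $X$ equal $pn$ and all codegrees equal $\binom{k-2}{h-2}\le(1+\ep)p^2n$. As $k\to\infty$ we have $pk\to(h-1)/(1+\ep)$, while the proportion of isolated vertices in $Y$ tends to $\beta+\frac1{(1+\ep)h}$.

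\begin{thebibliography}{99}
\bibitem{BK} N. Balachandran and D. Kush, The Normalized Matching Property in random and pseudorandom bipartite graphs, \emph{Electron. J. Combin.} 28(2) (2021), P2.48. Statement numbers refer to arXiv:1908.02628.
\bibitem{Bol} B. Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.
\bibitem{Co} K. Corr\'adi, Problem at the Schweitzer competition, \emph{Mat. Lapok} 20 (1969), 159--162.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On random matrices, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1964), 455--461.
\bibitem{GLS} R. Glebov, Z. Luria and M. Simkin, Perfect matchings in random subgraphs of regular bipartite graphs, arXiv:1805.06944.
\bibitem{GH} R. L. Graham and L. H. Harper, Some results on matching in bipartite graphs, \emph{SIAM J. Appl. Math.} 17 (1969), 1017--1022.
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
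\bibitem{Kl} D. J. Kleitman, On an extremal property of antichains in partial orders. The LYM property and some of its implications and applications, in \emph{Combinatorics}, Math. Centre Tracts 56, Amsterdam, 1974, 77--90.
\bibitem{Kr} M. Krivelevich, Expanders -- how to find them, and what to find in them, in \emph{Surveys in Combinatorics 2019}, Cambridge University Press, 2019, 115--142.
\bibitem{Sc} H. I. Scoins, The number of trees with nodes of alternate parity, \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 12--16.
\bibitem{Th} A. Thomason, Dense expanders and pseudo-random bipartite graphs, \emph{Discrete Math.} 75 (1989), 381--386.
\end{thebibliography}
\end{document}
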